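# SHORT GENERATORS FOR GROUPS ACTING ON HYPERBOLIC SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite tuple of isometries of a $\delta$-hyperbolic space either freely generates a quasi-isometrically embedded free group, or is Nielsen-equivalent to a tuple in which, for some $k\ge1$, there are $k$ entries moving a common point by at most $\delta((2+\epsilon)\log_2k+C(\epsilon))$. The constant $C(\epsilon)$ does not depend on the length of the tuple. The statement holds for every $\epsilon>0$ and fails for $\epsilon=0$.

## 1. Introduction

Gromov [9, 5.3.A] asserted that an $n$-generated subgroup of a $\delta$-hyperbolic group is free and quasiconvex unless it contains a nontrivial element of conjugacy length $O(\delta\log n)$. Kapovich and Weidmann [10] proved a dichotomy of this kind for arbitrary actions on $\delta$-hyperbolic spaces. Either an $n$-tuple freely generates a quasi-isometrically embedded free group, or Nielsen moves produce one entry that moves some point by less than $\delta C(n)$. They did not estimate the growth of $C(n)$.

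We show that $n$ can be removed from the bound altogether. The price of a large displacement is that exponentially many generators attain it at the same point. Throughout, $\log$ is the logarithm to base $2$, and hyperbolicity is defined by the four-point inequality (Definition 5).

**Theorem 1.** *For every $\epsilon>0$ there is a constant $C(\epsilon)$ such that the following holds. Let $G$ be generated by a finite tuple $M=(g_1,\dots,g_n)$ and act by isometries on a $\delta$-hyperbolic geodesic space $(X,d)$, where $\delta>0$. Then at least one of the following is true.*

1. *The group $G$ is free on $M$, and every orbit map $G\to X$ is a quasi-isometric embedding.*
2. *There are a tuple $(f_1,\dots,f_n)$ Nielsen-equivalent to $M$, an integer $1\le k\le n$ and a point $y\in X$ such that*
$$d(y,f_iy)\le\delta\big((2+\epsilon)\log k+C(\epsilon)\big)\qquad\text{for } i=1,\dots,k.$$

Every CAT$(-1)$ space is $(\ln2)$-hyperbolic [14], so for these spaces the bound reads $(2+\epsilon)\ln k+O_\epsilon(1)$. This is an inequality in the direction opposite to the $\ln(2k-1)$ theorem for free Kleinian groups [1]. The coefficient cannot be improved, even in the hyperbolic plane.

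**Theorem 2.** *For every $C$ there is a tuple $M$ of isometries of $\mathbb H^2$, generating a closed surface group, such that*
$$\max_{i\le k}d(y,f_iy)>2\ln k+C$$
*for every $(f_1,\dots,f_n)$ Nielsen-equivalent to $M$, every $1\le k\le n$ and every $y\in\mathbb H^2$. Thus Theorem 1 is false for $\epsilon=0$.*

Keeping only $f_1$ in Theorem 1 gives Gromov's assertion, up to the numerical constant.

**Corollary 3.** *The dichotomy of Kapovich and Weidmann holds with $C(n)=(2+o(1))\log n$.*

We do not determine the best coefficient in this weaker statement about one generator. The surfaces of Buser and Sarnak [5] show that it is at least $4/3$.

The cases $n=2$ and $n=3$ of the dichotomy in [10] are due to Delzant [6] and Koubi [11]. Arzhantseva [2] proved the dichotomy independently, with an explicit constant. The best quantitative result we know in the literature is that of Avramidi and Delzant [3]. They show that $n$-generated ideals in the group algebra are free if every nontrivial element moves every point by more than $100\,\delta\log((n+1)!)$. By Stallings' theorem, $n$-generated subgroups are then free. This threshold has order $n\log n$.

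Our proof is an induction on the rank which keeps the growth rate of orbits below $2^{1/\delta}$. At such a rate the convex hull of an orbit can be cut in many places, and the cuts give free splittings. We use them twice. First, we pass repeatedly from one splitting to another to obtain a slightly weaker growth bound for the whole group from the bound for its proper free factors. Second, we use many cuts at once to turn excess growth into short members of a basis. This restores the original bound.

That a critical exponent below one leads to free splittings is known for Kleinian groups and pinched negative curvature [15, 12]. We also use Frink's chain inequality [8], Patterson's weights [16] and Dunwoody's construction of trees [7]. The process in Section 5 is modelled on Birkhoff's curve shortening.

## 2. Preliminaries

**Definition 4** (Nielsen equivalence). Two tuples in a group are *Nielsen-equivalent* if they differ by a sequence of the following moves: inverting an entry, exchanging two entries, and multiplying one entry by another. A *partial basis* of a free group is a nonempty subset of a free basis.

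By Nielsen's theorem, any two bases of a finitely generated free group are Nielsen-equivalent.

**Definition 5** (Hyperbolic space). Put $(u|v)_z=\frac12(d(z,u)+d(z,v)-d(u,v))$. A geodesic space is *$\delta$-hyperbolic* if, for all $u,v,w,z$,
$$(u|w)_z\ge\min\{(u|v)_z,(v|w)_z\}-\delta.\tag{1}$$

A space with $\delta$-thin triangles in the sense of [10] satisfies (1) with $3\delta$.

From now until Section 7, $X$ is a $1$-hyperbolic geodesic space. We use the standard estimate $(u|v)_z\le d(z,[u,v])\le(u|v)_z+2$ and the identities
$$(u|z')_z+(u|z)_{z'}=d(z,z'),\tag{2}$$
$$(u|v)_{z'}=(u|v)_z+d(z,z')-(z'|u)_z-(z'|v)_z.\tag{3}$$
If $(u|u')_z\le s$, then for all $c,w\in X$
$$(z|w)_c\le\max\{(u|w)_c,(u'|w)_c\}+s+2.\tag{4}$$
Indeed, by (1) we may assume $(u|c)_z\le s+1$. Then (2) gives $(u|z)_c\ge(z|w)_c-s-1$, and (1) gives (4).

**Lemma 6** (Frink). *For $z,u_0,\dots,u_m\in X$ with $m\ge1$,*
$$2^{-(u_0|u_m)_z}\le4\sum_{i=1}^m2^{-(u_{i-1}|u_i)_z}.$$

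*Proof.* Denote the summands by $\rho_i$ and their sum by $\rho$. Divide $[0,\rho)$ into consecutive intervals of lengths $\rho_i$, with midpoints $t_i$. Let $I$ be an interval of length $\ell$ containing exactly the midpoints $t_a,\dots,t_b$, and suppose that $\rho_a,\dots,\rho_b\le4\ell$. We claim that $2^{-(u_{a-1}|u_b)_z}\le4\ell$.

This is clear if $a=b$. Otherwise $\rho_a,\dots,\rho_b\le2\ell$, so we may apply the claim to the two halves of $I$ and use (1). The recursion terminates since the midpoints are distinct. Now take $I=[0,\rho)$. $\square$

**Definition 7** (Displacement and growth). For a group $A$ acting on $X$ put
$$s(A)=\inf_{x\in X,\ a\ne1}d(x,ax),\qquad P_A(t)=\sup_{x,v\in X}\#\{a\in A: d(x,av)\le t\}.$$

**Lemma 8.** *Let $A$ be finitely generated, with $P_A(t)=O(2^{\gamma t})$ for some $\gamma<1$, and let $o\in X$. For each $s$, the points $z$ satisfying $(ao|a'o)_z\le s$ for some $a,a'\in A$ lie at bounded distance from $Ao$. The orbit map is a quasi-isometric embedding.*

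*Proof.* We may assume $a\neq a'$. Join $a$ to $a'$ by an embedded path in the Cayley graph. If the generators move $o$ by at most $L$, Lemma 6 gives
$$2^{-s}\le4\cdot2^L\sum_{b\in A}2^{-d(z,bo)}=O\big(2^{-(1-\gamma)d(z,Ao)}\big).$$
This proves the first assertion. Now sample $[o,ao]$ at unit intervals and choose nearby orbit points. Successive points differ by elements of a fixed finite subset of $A$. Hence the word length of $a$ is $O(d(o,ao)+1)$. $\square$

All actions on trees will be without inversions.

**Lemma 9.** *Let a finitely generated free group $B$ act on a tree $T$ with trivial edge stabilizers. Let $T_0$ be a finite subtree containing exactly one edge from each orbit. Suppose that $b_ip_i=q_i$ for $i=1,\dots,k$, where $b_i\in B$ and the pairs $\{p_i,q_i\}$ are the edges of a forest on the vertex set of $T_0$. Then $b_1,\dots,b_k$ is a partial basis of $B$. Also, every vertex stabilizer is a free factor of $B$.*

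*Proof.* This is a form of the Bass–Serre structure theorem. Add further elements $b_i$ until the components of the forest are the intersections of $T_0$ with the vertex orbits. Choose a vertex $p$ in each component. Let $\widehat B$ be the free product of the stabilizers $B_p$ and the free group on the symbols $b_i$.

In $\widehat B\times T_0$ identify $(gb_i,p_i)$ with $(g,q_i)$, and $(gh,p)$ with $(g,p)$ for $h\in B_p$. The resulting graph is connected. Its natural map to $T$ is bijective on the edges at each vertex, and is therefore an isomorphism. Comparing edge sets shows that $\widehat B\to B$ is bijective. $\square$

## 3. Main technical results

The following statement is stronger than Theorem 1 and is suited to induction.

**Theorem 10.** *For $0<\alpha<\beta<1$ there is an integer $K>0$ with the following property. Let a finitely generated free group $F$ act on a $1$-hyperbolic geodesic space $X$. Suppose that for every partial basis $b_1,\dots,b_k$ and every $y\in X$,*
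$$\max_i d(y,b_iy)>\frac2\alpha\log k+3K.\tag{$*$}$$
*Then $s(F)\ge K$, and $P_F(t)\le2^{\beta t}$ for all $t\ge0$.*

*Proof of Theorem 1.* Rescale so that $\delta=1$. Put $\alpha=2/(2+\epsilon)$, choose $\beta\in(\alpha,1)$, and put $C(\epsilon)=3K$. The free group $F$ of rank $n$ acts on $X$ through $M$. If $(*)$ fails, Nielsen's theorem gives alternative 2. Otherwise $s(F)>0$, so $F\to G$ is an isomorphism, and Lemma 8 gives alternative 1. $\square$

**Convention 11** (Constants). Given $\alpha$ and $\beta$, we choose constants in the following order.

- Fix $\beta<\gamma<\theta<1$ with $\theta>1/2$, and $0<\eta<1/2$ with $\alpha(1+\eta)<\beta$.
- Take $D\ge200$ large in terms of $\theta$, as required in the proof of Lemma 18.
- Take $\Lambda\ge100D$ with $(1-6D/\Lambda)^{-1}\le1+\eta$.
- Let $C_1\ge1$ be given by Lemma 18, and put $R=2700C_1$.
- Take $K$ sufficiently large in terms of all these constants.

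None of them depends on the group, the space or the action.

**Proposition 12.** *Suppose that $F$ has rank at least two and satisfies $(*)$, and that all its proper free factors satisfy the conclusion of Theorem 10. Then $s(F)\ge K/2$ and $P_F(t)=O(2^{\gamma t})$.*

**Proposition 13.** *Suppose that $s(F)\ge K/2$ and $P_F(t)=O(2^{\gamma t})$. Let $y\in X$ and $r,N\ge1$. Let $f_1,\dots,f_N\in F\setminus\{1\}$ satisfy $d(y,f_iy)\le2r$. Suppose that there are points $z_i\in[y,f_iy]$ whose $F$-orbits are pairwise more than $200$ apart. Then $F$ has a partial basis $b_1,\dots,b_k$ with*
$$k\ge\frac N{12C_1r},\qquad d(y,b_iy)\le2(1+\eta)r+R.$$

We prove these propositions in Sections 5 and 6, after deriving the theorem from them.

*Proof of Theorem 10.* We use induction on the rank.

Let $F=\langle g\rangle$, and choose $y$ such that $\ell=d(y,gy)>3K$ is within $1$ of its infimum. The midpoint $m$ of $[y,gy]$ satisfies $(g^{-1}m|m)_y\le1/2$, so $(g^{-1}y|gy)_y\le3$. By (1), (2) and induction, $(y|g^{j+1}y)_{g^jy}\le4$ for all $j\geq1$. Thus the stable translation length of $g$ is at least $\ell-8\ge K$. It follows that $s(F)\ge K$ and $P_F(t)\le1+2t/K\le2^{\beta t}$.

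Now let the rank be at least two. Condition $(*)$ passes to free factors, so Proposition 12 applies, and hence so does Proposition 13. If some $g\ne1$ had $d(y,gy)\le K$, the case $N=1$, $r=K/2$ would give a basis element moving $y$ by at most $3K/2+R$. This contradicts $(*)$. Hence $s(F)\ge K$. In general, $(*)$ shows that any configuration as in Proposition 13 satisfies
$$N\le12C_1r\,2^{\alpha(1+\eta)r}.\tag{5}$$

Fix $y,v\in X$ and $t\ge0$, and write $|f|=d(y,fy)$. Let $u_0$ be a point of $Fv$ nearest to $y$. Any other point $u=fu_0$ satisfies $d(u,fy)\le d(u,y)$, that is, $(u|fy)_y\ge|f|/2$. For each such $u$ with $d(y,u)\le t$, we may therefore choose $f_u\ne1$ with $|f_u|$ minimal subject to
$$(u|f_uy)_y\ge|f_u|/2-200.$$
Put $r_u=\lceil|f_u|/2\rceil$. Let $z_u\in[y,f_uy]$ be at distance $h=r_u-400$ from $y$. Then $(u|z_u)_y\ge h-1$, and so $d(z_u,u)\le t-r_u+402$.

For each integer $r$, choose a maximal family of points $z_u$ with $r_u=r$ that are pairwise more than $200$ apart. We claim that their orbits are also more than $200$ apart. Suppose that $d(z_u,gz_{u'})\le200$ with $g\ne1$. Then $d(z_u,gy)\le h+200$, so
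$$|g|\le2h+200<|f_u|,\qquad(z_u|gy)_y\ge|g|/2-100.$$
By (1), $(u|gy)_y\ge|g|/2-102$. This contradicts the choice of $f_u$.

Thus (5) bounds the size of each family. Every $u$ is within $t-r_u+700$ of a member of the family for $r_u$. Consequently
$$P_F(t)\le1+\sum_{r\ge K/2}12C_1r\,2^{\alpha(1+\eta)r}P_F(t-r+700),$$
where $P_F$ vanishes on negative numbers. Since $\alpha(1+\eta)<\beta$ and $K$ is large,
$$\sum_{r\ge K/2}12C_1r\,2^{\alpha(1+\eta)r-\beta(r-700)}\le\tfrac12.$$
For $0\le t<K/2$ we have $P_F(t)\le1$. For larger $t$, induction on $\lfloor t\rfloor$ gives $P_F(t)\le1+\frac12 2^{\beta t}\le2^{\beta t}$. $\square$

## 4. Auxiliary lemmas

**Convention 14.** In this section $A$ is a finitely generated free group, possibly trivial, acting on $X$ with $s(A)\ge K/2$ and $P_A(t)=O(2^{\gamma t})$. The set $U\subset X$ is a nonempty finite union of orbits. Its *hull* is
$$Y(U)=\{z\in X:(u|u')_z\le1\text{ for some }u,u'\in U\}.$$

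The hull contains all geodesics between points of $U$. Moreover,
$$z\in Y(U),\quad w\in U,\quad z'\in[z,w],\quad d(z,z')\ge2\quad\Longrightarrow\quad z'\in Y(U).\tag{6}$$
Indeed, some $u\in U$ has $(u|w)_z\le2$. Then $(z'|u)_z\ge(u|w)_z-1$, and (3) gives $(u|w)_{z'}\le1$.

**Definition 15** (Cut). An *$s$-cut of $U$ at $z$* is a partition of $U$ into two nonempty sides such that $(u|u')_z\le s$ whenever $u,u'$ are on different sides.

There is no $s$-cut at $z$ exactly when any two points of $U$ are joined by a finite chain in $U$ whose consecutive Gromov products at $z$ exceed $s$.

**Lemma 16.** *Let $Z$ be an invariant set of points that are more than $\Lambda$ from each other and from $U$. Suppose that a $2D$-cut of $U$ is given at each $z\in Z$, equivariantly. Then there are an $A$-tree with edge set $Z$ and an equivariant map $\pi$ from $U$ to its vertices such that each edge $z$ induces the given cut. Moreover,*
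$$(w|w')_z\le3D$$
*whenever $w,w'\in U\cup Z$ lie on different sides of the edge $z$. Here $u\in U$ is regarded as lying at $\pi(u)$.*

*Proof.* Let $\Omega$ consist of $U$ and two copies of each point of $Z$. We extend the cut at $z$ to $\Omega$. Put one copy of $z$ on each side. If $z'\in Z\setminus\{z\}$, the cut at $z'$ provides a point $u\in U$ with $(z|u)_{z'}\le2D+1$, and hence with
$$(z'|u)_z\ge\Lambda-2D-1.$$
By (1), all such $u$ are on the same side at $z$. Put both copies of $z'$ on that side. By (1) again, points on different sides of the extended partition have product at most $2D+2$ at $z$.

These partitions are nested. Indeed, let $w$ be on the side of $z'$ that does not contain $z$. Then (2) gives $(z'|w)_z\ge\Lambda-2D-2>2D+2$. So $w$ is on the same side of $z$ as $z'$.

The partitions are distinct, since only the one at $z$ separates the two copies of $z$. Only finitely many separate two given points, since the corresponding points $z$ lie within $2D+4$ of a geodesic segment and are more than $\Lambda$ apart.

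A nested family of partitions with this finiteness property has a dual tree [7, Chapter II]. Its edges are the partitions, and there is an equivariant map from $\Omega$ to its vertices inducing them. The two copies of $z$ map to the ends of the edge $z$. The assertions follow. $\square$

We next show that a hull with few cuts is small. Fix a maximal invariant subset $\mathcal N\subset Y(U)$ whose points are more than $100$ apart. Every point of $Y(U)$ is within $100$ of $\mathcal N$. Put
$$\varphi(z)=\sum_{u\in U}2^{-\theta d(z,u)},\qquad\mu_z(u)=2^{-\theta d(z,u)}/\varphi(z).$$
The sum converges since $\theta>\gamma$. Call $v\in X$ *light at $z$* if
$$\mu_z\{u:(u|v)_z\le20\}\ge1/2.$$
Thus at least half of the mass, as seen from $z$, lies away from the direction of $v$.

**Lemma 17.**

(a) *Fix $v\in X$ and $t\ge0$. The points $z\in\mathcal N$ at which $v$ is light and with $t\le d(z,v)<t+1$ satisfy $\sum_z\varphi(z)\le4\cdot2^{\theta t}\varphi(v)$. There are at most $8\cdot4^t$ of them.*

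(b) *Suppose that $V\supset U$ consists of $m$ orbits and that $Y(U)$ lies within distance $H$ of $V$. Then $|\mathcal N/A|\le c(H)m$, where $c(H)$ depends only on $H$.*

*Proof.* (a) The sets $U^z=\{u:(u|v)_z\le20\}$ are disjoint for the points $z$ in question. Indeed, if $u\in U^z\cap U^{z'}$, then $z$ and $z'$ are within $22$ of $[v,u]$, and hence $d(z,z')\le89$. By the triangle inequality, $U^z$ contributes at least $\frac12 2^{-\theta(t+1)}\varphi(z)$ to $\varphi(v)$. This proves the first bound. The second follows from $\varphi(z)\ge2^{-\theta(t+1)}\varphi(v)$.

(b) Let $z\in\mathcal N$, and choose $u,u'\in U$ with $(u|u')_z\le1$. Every $w\in U$ has product at most $2$ with one of them. So we may assume that $\mu_z\{w:(w|u)_z\le2\}\ge1/2$.

If $d(z,u)\le H+4$, put $v=u$. Otherwise use (6) to choose $v\in V$ within $H$ of the point of $[z,u]$ at distance $H+4$ from $z$. Then $(v|u)_z\ge4$. In both cases $v$ is light at $z$ and $d(z,v)\le2H+4$. Now apply (a) to one point from each orbit in $V$. $\square$

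**Lemma 18.** *There is a constant $C_1=C_1(\Lambda)$ with the following property. Let $V\supset U$ consist of $m$ orbits. Suppose that $U$ has no $D$-cut at any point of $Y(U)$ that is more than $\Lambda$ from $V$. Then any family of orbits in $Y(U)$ that are pairwise more than $200$ apart has at most $C_1m$ members.*

*Proof.* It suffices to bound $|\mathcal N/A|$. This number is finite by Lemmas 8 and 17(b). Put $S=\{z\in\mathcal N:d(z,V)>\Lambda\}$. Let $S_0$ consist of those $z\in S$ at which some $v\in V$ with $d(z,v)\le2\Lambda$ is light. By Lemma 17(a), $|S_0/A|\le c'(\Lambda)m$. We will prove that
$$|S/A|\le2|S_0/A|.\tag{7}$$
The lemma then follows from Lemma 17(b), applied to $V\cup S$ with $H=\Lambda+100$. Below, constants implicit in $\lesssim$ and $\gtrsim$ depend only on $\theta$.

Fix $z\in S\setminus S_0$. Choose $u,u'\in U$ with $(u|u')_z\le1$, and join them by a chain in $U$ with consecutive products greater than $D$. For $w\in U$, let $\psi(w)$ be the infimum of $\sum_i2^{-(w_{i-1}|w_i)_z}$ over all chains from $u$ to $w$. Then $\psi(u)=0$ and $|\psi(w)-\psi(w')|\le2^{-(w|w')_z}$. Lemma 6 gives $\psi(u')\ge1/8$.

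Choose $\tau$ uniformly in $(0,1/8]$, and let $w$ be the first point of our chain with $\psi(w)\ge\tau$. Then $d(z,w)>D$ and $\psi(w)\le\tau+2^{-D}$. For any $p\in X$, the values of $\psi$ on $\{w':(w'|p)_z\ge s\}$ lie in an interval of length $2^{1-s}$. Hence
$$\Pr\{(w|p)_z\ge s\}\le24\cdot2^{-s}\qquad(s\le D).$$
By (6), we can choose $z'\in\mathcal N$ within $100$ of the point of $[z,w]$ at distance $D$ from $z$. Then $|d(z,z')-D|\le100$ and $(z'|w)_z\ge D-100$. Therefore, for all $p$ and $s$,
$$\Pr\{(z'|p)_z\ge s\}\le48\cdot2^{-\min\{s,D-100\}}.\tag{8}$$

By (8) and Markov's inequality, with probability at least $3/4$ we have
$$\mu_z\{p\in U:(p|z')_z\le19\}\ge1/2.$$
In this event $z'$ is light at $z$, and also $z'\in S$. Indeed, if $v\in V$ had $d(z',v)\le\Lambda<d(z,v)$, then $(z'|v)_z\ge d(z,z')/2>20$. By (1), $v$ would be light at $z$, contrary to $z\notin S_0$.

Since $\theta>1/2$ and $(p|z')_z\le D+100$, (8) also gives $\mathbb E\,2^{2\theta(p|z')_z}\lesssim2^{(2\theta-1)D}$. Substituting $d(z',p)=d(z,p)+d(z,z')-2(p|z')_z$ in the definition of $\varphi$, we obtain
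$$\mathbb E\,\varphi(z')\le c_\theta2^{-(1-\theta)D}\varphi(z)$$
for a constant $c_\theta$.

Call a point $q\in S$ a *successor* of $z$ if it is light at $z$, if $|d(z,q)-D|\le100$, and if
$$\varphi(q)\le4c_\theta2^{-(1-\theta)D}\varphi(z).$$
Our random point $z'$ is a successor with probability at least $1/2$. By (8), it takes each value with probability $\lesssim2^{-D}$. Hence $z$ has $\gtrsim2^D$ successors. On the other hand, Lemma 17(a) shows that a given $q$ is a successor of $\lesssim2^{\theta D-(1-\theta)D}$ points.

The successor relation is invariant and $A$ acts freely. Counting orbits of pairs gives
$$|(S\setminus S_0)/A|\lesssim2^{-2(1-\theta)D}|S/A|.$$
For $D$ large in terms of $\theta$, this proves (7). $\square$

**Corollary 19.** *Suppose that $A\ne1$ and that $V\supset U$ consists of at most four orbits. Then $U$ has a $D$-cut at some $z\in Y(U)$ with $d(z,V)>\Lambda$.*

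*Proof.* The hull contains a geodesic segment of length $K/4$. Points spaced $300$ apart on this segment have orbits more than $200$ apart. There are at least $K/1200>4C_1$ of them. Apply Lemma 18. $\square$

## 5. Proof of Proposition 12

Fix $x,v\in X$. A *marked tree* consists of the following data:

- an $F$-tree with one orbit of edges, trivial edge stabilizers and no vertex fixed by $F$;
- an equivariant map $c$ from its edges to $X$;
- two vertices $p_x,p_v$, which are required to coincide if $x=v$.

Marked trees exist. Their vertex stabilizers are proper free factors, and so satisfy the conclusion of Theorem 10. If $e$ and $he$ are distinct adjacent edges, then either $h$ fixes a vertex or it sends one end of $e$ to the other. In the second case $h$ belongs to a basis, by Lemma 9. In both cases
$$d(c(e),c(he))\ge K.\tag{9}$$

For $g\in F$, let $e_1,\dots,e_m$ be the edges of $[p_x,gp_v]$. The *itinerary* of $g$ is the sequence
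$$x,\ c(e_1),\ \dots,\ c(e_m),\ gv.$$
Its *deviation* is the maximum of $(a|b)_w$ over terms $a,w,b$ occurring in this order, with repetitions allowed.

**Lemma 20.** *For every finite $S\subset F$ there is a marked tree in which the itinerary of each $g\in S$ has deviation at most $4D$.*

*Proof.* Given a marked tree, we construct another in which each deviation $\Delta$ is replaced by one that is at most $\max\{4D,\Delta-1\}$. Iteration then proves the lemma.

*Step 1: finding a cut.* Since the rank is at least two, some vertex $p$ has nontrivial stabilizer $A$. Let $U_0$ be the set of points $c(e)$ with $e$ incident to $p$, and put
$$U=U_0\cup\{gx:gp_x=p\}\cup\{gv:gp_v=p\}.$$
Each of $U_0$ and $U\setminus U_0$ has at most two $A$-orbits. By Corollary 19, $U_0$ has a $D$-cut at some $z\in Y(U_0)$ with $d(z,U)>\Lambda$. We claim that $U$ has a $2D$-cut at $z$ which separates two points of $U_0$.

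Call $u\in U\setminus U_0$ *exceptional* if $(u|u_0)_z\le2D$ for all $u_0\in U_0$. If $u$ and $au$ are both exceptional, then (4) gives
$$(u|a^{-1}z)_z\le2D+3,\qquad(u|z)_{a^{-1}z}\le2D+3.$$
By (2), $d(z,a^{-1}z)<K$, so $a=1$. Thus there are at most two exceptional points.

If the claim fails, any two points of $U_0$ are joined by a chain of distinct points of $U$ with consecutive products greater than $2D$. Delete its exceptional points. Replace each remaining point outside $U_0$ by a point of $U_0$ having product greater than $2D$ with it. This gives a chain in $U_0$ with consecutive products greater than $2D-4>D$, which contradicts the existence of the $D$-cut.

*Step 2: changing the tree.* Apply Lemma 16 to this cut and its translates, with $Z=Az$. Replace $p$ by the resulting $A$-tree, and do the same equivariantly at the translates of $p$. Use $\pi$ to attach the old edges and to place the marked vertices. Label the new edges by their points in $Fz$. Finally, collapse all old edges.

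The result has no vertex fixed by $F$. The preimage of such a vertex would be an invariant subtree made of old edges. It could not be a single vertex, so it would contain all old edges. But the edge $z$ separates two of them. We have therefore obtained a marked tree.

*Step 3: comparing itineraries.* Consider an old itinerary of deviation $\Delta$. Before the collapse, the corresponding path gives a sequence containing both its old terms and the new ones. By Lemma 16, a new term $w$ inserted between consecutive old terms $u,u'$ satisfies $(u|u')_w\le3D$. Its immediate neighbours $w^-,w^+$ in the sequence satisfy
$$(w^-|w^+)_w\le3D,\qquad d(w,w^\pm)\ge\Lambda.$$

Let $a,w,b$ occur in this order in the sequence. If $w$ is old, two applications of (4) give $(a|b)_w\le\Delta+7D$.

Suppose that $w$ is new and $(a|b)_w>4D$. One of its neighbours $w'$ satisfies $(w'|a)_w\le3D+1$, and then $(w'|b)_w\le3D+2$ by (1). Hence (3) gives
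$$(a|b)_{w'}\ge(a|b)_w+\Lambda-7D.$$
We can repeat this step, staying between $a$ and $b$, until we reach an old term. Thus $(a|b)_w\le\Delta+14D-\Lambda\le\Delta-1$, as required. $\square$

*Proof of Proposition 12.* Let $g\ne1$, and apply Lemma 20 with $x=v$ and $S=\{g\}$. If $[p_x,gp_x]$ has no edges, then $g$ lies in a proper free factor. If it has one edge, then $g$ belongs to a basis. In either case $d(x,gx)\ge K$. If it has at least two edges, then (9) and the bound on the deviation give $d(x,gx)\ge K-16D$. Therefore $s(F)\ge K/2$.

Now let $x,v$ and the finite set $S$ be arbitrary, and use the tree of Lemma 20. If the path of $g\in S$ has $m$ edges, the sum of the consecutive distances in its itinerary is at most $d(x,gv)+8Dm$. Put
$$\sigma_j=\sum_{i\ge j}2^{\beta(i+1)-\gamma i}.$$
We sum the weights $2^{-\gamma\cdot\mathrm{distance}}$ over the choices at each step of an itinerary. The edges at a vertex form at most two orbits under its stabilizer. So the first edge contributes at most $2\sigma_0$, and by (9) each later edge contributes at most $2\sigma_K$. Once the last vertex is known, $g$ ranges over at most one coset of its stabilizer, which contributes at most $\sigma_0$. Hence
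$$\sum_{g\in S}2^{-\gamma d(x,gv)}\le\sigma_0+2\sigma_0^2\sum_{m\ge1}2^{8Dm}(2\sigma_K)^{m-1}.$$
For large $K$ the series converges. The bound is independent of $x$, $v$ and $S$, so $P_F(t)=O(2^{\gamma t})$. $\square$

## 6. Proof of Proposition 13

*Step 1: a tree with many edges.* Let $B$ be a free factor of $F$ of least rank containing $f_1,\dots,f_N$, and put $U=By$. Choose a maximal $B$-invariant set $Z$ of points at which $U$ has a $2D$-cut and which are more than $\Lambda$ from each other and from $U$. Since $s(B)>\Lambda$, maximality implies:

$(\dagger)$ *There is no $2D$-cut of $U$ at a point more than $\Lambda$ from $U\cup Z$.*

Choose the cuts equivariantly. Let $T$ and $\pi$ be given by Lemma 16, and put $p_0=\pi(y)$. We identify the edges of $T$ with the points of $Z$.

Every orbit of edges meets one of the paths $[p_0,f_ip_0]$. Otherwise, after collapsing the other orbits, all the $f_i$ would fix the image of $p_0$. Its stabilizer is a proper free factor of $B$, since every edge separates two points of $U$. This contradicts the choice of $B$.

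In particular the number $E$ of edge orbits is finite. By $(\dagger)$ and Lemma 18 with $V=U\cup Z$,
$$N\le C_1(E+1).\tag{10}$$

*Step 2: the vertices.* For a vertex $p$, let $U_p\subset X$ consist of $\pi^{-1}(p)$ and the edges at $p$. Let $m_p$ be the number of orbits of the stabilizer $B_p$ in $U_p$. Summing over representatives of the vertex orbits gives
$$\sum_pm_p=2E+1.$$

We claim that $U_p$ has no $D$-cut at any $z\in Y(U_p)$ with $d(z,U_p)>\Lambda$. For $w\in U\cup Z$, put $\bar w=w$ if $w\in U_p$. Otherwise let $\bar w$ be the first edge on the way from $p$ to $w$. In the latter case, Lemma 16 and (4) give $(z|w)_{\bar w}\le4D$. Consequently, in both cases,
$$d(z,w)>\Lambda,\qquad(w|\bar w)_z\ge\Lambda-4D.$$
By $(\dagger)$, any two points of $U$ are joined by a chain with consecutive products at $z$ greater than $2D$. The map $u\mapsto\bar u$ sends $U$ onto $U_p$, and sends such a chain to one with products greater than $2D-2$. This proves the claim.

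It follows that $m_p\ge2$. Indeed, if $m_p=1$, Corollary 19 shows that $B_p$ is trivial, so $U_p$ is a single point. This point cannot be an edge, since each side of an edge contains a point of $U$. Hence $T=\{p\}$ and $B=1$, a contradiction.

Call two $B_p$-orbits in $U_p$ *linked* if they contain points at distance at most $R$. Call the classes of the equivalence relation generated by linking *clusters*. Suppose that there are $\kappa\ge2$ clusters at $p$. For each cluster, a geodesic from it to another cluster contains points at distance $300j$ from it, for all integers $j$ with $0\le300j\le R/3$. All these points, for all clusters, have $B_p$-orbits more than $200$ apart. Lemma 18 gives $\kappa R/900\le C_1m_p$, that is, $\kappa\le m_p/3$.

Thus there is one cluster if $m_p=2$, and there are at most $m_p/3$ if $m_p\ge3$. Let $W$ be the sum of those $m_p$ that are at least $3$. Since $2E+1$ is odd, $W\ge3$. The total number of clusters, over all vertex orbits, is at most
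$$E+\tfrac12-\tfrac16W.\tag{11}$$

*Step 3: a subtree close to $y$.* Let $e_1,\dots,e_m$ be the edges of $[p_0,f_ip_0]$. Let $L$ be the length of the broken geodesic $y,e_1,\dots,e_m,f_iy$. By Lemma 16,
$$\Lambda m\le L\le2r+6Dm.$$
Hence $L\le2(1+\eta)r$ and $m\le r$.

Every edge of the graph $T/B$ is therefore reached within $r$ steps from the base vertex. Apart from the base vertex and the vertices with $m_p\ge3$, all vertices of this graph have valence two. At most $W+1$ half-edges start at these special vertices, so $E\le r(W+1)$. By (10),
$$N\le2C_1rW.\tag{12}$$

For an edge $e$, let $\ell(e)$ be the length of the broken geodesic that starts at $y$ and follows the edges of $T$ from $p_0$ up to and including $e$. Each orbit contains an edge with $\ell(e)\le(1+\eta)r$. To see this, use the shorter of the two parts into which an edge divides one of the broken geodesics above, translating by $f_i^{-1}$ if necessary. Also, $\ell$ attains its minimum on every set of edges, since bounded subsets of $Z$ are finite.

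Let $T_0$ be a maximal subtree containing $p_0$ whose edges lie in distinct orbits and minimize $\ell$ in their orbits. We claim that it meets every edge orbit. Otherwise choose $e$ with $\ell(e)$ least among the missing orbits. By maximality, $e$ is not incident to $p_0$. The preceding edge $e'$ on the way from $p_0$ has smaller $\ell$, so $be'\subset T_0$ for some $b\in B$. The triangle inequality gives
$$\ell(be)\le\ell(be')+d(e',e)\le\ell(e).$$
So $be$ can be added to $T_0$, a contradiction.

Thus $T_0$ has $E+1$ vertices, and all its edges lie within $(1+\eta)r$ of $y$.

*Step 4: the partial basis.* Every $B$-orbit of pairs $(p,w)$ with $w\in U_p$ has exactly one representative in which either $w$ is an edge of $T_0$ or $(p,w)=(p_0,y)$. If two representatives $(p,w)$ and $(q,w')$ correspond to linked orbits, there is $b\in B$ with $bq=p$ and $d(w,bw')\le R$. Then
$$d(y,by)\le2(1+\eta)r+R.$$
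Join $p$ and $q$ in an auxiliary graph on the vertex set of $T_0$ whenever this happens. Each vertex occurs in some representative pair, so this graph has no more components than there are clusters. By (11), a spanning forest has $k\ge W/6$ edges. By Lemma 9, the corresponding elements $b$ form a partial basis of $B$, and hence of $F$. Finally, (12) gives $k\ge N/(12C_1r)$. $\square$

## 7. Proof of Theorem 2

Fix $\xi>0$. We construct a closed surface group $G$ acting on $\mathbb H^2$ with the following property:

$(\ddagger)$ *For all $y\in\mathbb H^2$ and $r\ge0$, the elements of $G$ moving $y$ by at most $2r$ span a subspace of $H_1(G;\mathbb Q)$ of dimension at most $\xi e^r$.*

Let $\mathbb H^2/\Gamma$ be a closed orientable surface of genus two, and let $c\in\Gamma$ represent a separating simple closed geodesic. For $m\ge2$, let $\Gamma_0$ be the normal closure of $c^m$. Then
$$\Gamma/\Gamma_0=Q*_{\mathbb Z/m}Q,\qquad Q=\langle a,b\mid[a,b]^m\rangle.$$
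The group $Q$ is Fuchsian and hence residually finite. An amalgam of two residually finite groups over a finite subgroup is residually finite [4], so $\Gamma/\Gamma_0$ is residually finite.

The surface $\Sigma=\mathbb H^2/\Gamma_0$ is one of the planar coverings studied by Maskit [13]. It consists of planes with discs removed, glued along boundary circles in the pattern of the Bass–Serre tree of the amalgam.

Since $\Gamma$ is residually finite, it has a finite quotient in which all nontrivial elements of translation length at most $\pi/\xi$ survive. Take $m$ to be a multiple of the order of $c$ in this quotient. Then every noncontractible loop in $\Sigma$ is longer than $\pi/\xi$.

For generic $r$, a closed $r$-ball in $\Sigma$ is a compact planar surface with boundary of length at most $2\pi\sinh r\le\pi e^r$. Its first homology is spanned by its boundary circles, and at most $\xi e^r$ of these are noncontractible in $\Sigma$. So its image in $H_1(\Sigma;\mathbb Q)$ has dimension at most $\xi e^r$. By monotonicity this holds for every $r$.

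By a theorem of Sambusetti [17], every normal covering of a closed negatively curved manifold other than the universal one has exponential growth rate strictly smaller than that of the universal covering. Thus $r$-balls in $\Sigma$ have area $o(e^r)$. This is uniform in the centre, since the deck group acts cocompactly. Lift a fixed triangulation of $\mathbb H^2/\Gamma$ to $\Sigma$. There is $r_0$ such that, for $r\ge r_0$, every $r$-ball in $\Sigma$ lies in a subcomplex with at most $\xi e^r$ edges.

Use the residual finiteness of $\Gamma/\Gamma_0$ to choose a normal subgroup $G\supset\Gamma_0$ of finite index in $\Gamma$ such that every element of $G$ of translation length at most $2r_0$ belongs to $\Gamma_0$.

An element moving $y$ by at most $2r$ is represented by a loop in the closed $r$-ball about the image of $y$. If $r\le r_0$, these loops lift to loops in an $r$-ball of $\Sigma$, and the planar estimate gives $(\ddagger)$. If $r\ge r_0$, the ball in $\mathbb H^2/G$ is the image of a ball in $\Sigma$. It therefore lies in a subcomplex with at most $\xi e^r$ edges, and $(\ddagger)$ holds again.

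Let $M$ be a standard generating tuple of the surface group $G$. Every Nielsen-equivalent tuple $(f_1,\dots,f_n)$ is a basis of $H_1(G;\mathbb Q)$. By $(\ddagger)$,
$$\max_{i\le k}d(y,f_iy)\ge2\ln k+2\ln(1/\xi)$$
for all $k$ and $y$. Choosing $\xi$ with $2\ln(1/\xi)>C$ proves the theorem. $\square$
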